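\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{\textsc{Fraction groups have finitely many ends:\\ a counting proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.75\textwidth}
\textsc{Abstract.} We give a short proof of Kielak's theorem that a finitely generated group $F$ with infinitely many ends has no proper finitely generated subsemigroup $P$ with $PP^{-1}=F$. Given such a $P$, we count the translates of one geodesic that cross a finite separating set, and find that $F$ has linear growth. The argument applies unchanged to coarsely connected subsemigroups.
\end{minipage}
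\end{center}

\section{Introduction}

A group $F$ is a \emph{group of fractions} of its subsemigroup $P$ if $F=PP^{-1}$. Orderable groups supply examples: the elements greater than $1$ in a left-invariant ordering of a non-trivial group form such a subsemigroup, called the positive cone of the ordering.

Kielak~\cite{kielak} showed that a finitely generated group with infinitely many ends is never a group of fractions of a proper finitely generated subsemigroup. This confirmed a conjecture of Navas on non-abelian free groups; for an account of that case see also \cite[Theorem 2.2.37]{dnr}. The purpose of this note is to give a simpler proof of Kielak's theorem.

The original proof rests on a dynamical lemma. Given an infinite component $A$ of the complement of a separating ball, the lemma produces an element $w$ such that both $w$ and $w^{-1}$ carry the complement of $A$ into $A$. To prove it one needs to know that $A$ meets spheres in arbitrarily large sets, and to work out how the components cut out by two balls are nested. A case analysis then shows that finitely many translates of $P^{-1}\cup\{1\}$ cover $F$, and a minimality argument reduces their number to one.

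We replace the dynamical lemma and the case analysis by a single count. If $P\neq F$, then one finite set $S$ separates $P$ from balls of every radius $n$. The elements of such a ball have a common denominator, so a single geodesic word leads from all of them into $P$. The resulting paths must cross $S$, and no two of them are at the same vertex at the same time. It follows that the ball has at most $(2n+1)|S|$ elements, which is too few for a group with infinitely many ends. Of the theory of ends we use only the definition of their number, and its independence of the generating set.

The proof also shows that positive cones in groups with infinitely many ends are neither finitely generated nor coarsely connected. For free products these statements are due, respectively, to Rivas~\cite{rivas} and to Alonso, Antol\'in, Brum and Rivas~\cite{aabr}.

Several ingredients are borrowed. Common denominators go back to Ore~\cite{ore}, and Kielak's minimality argument is a form of the same induction. The idea of forcing paths through a separating set that avoids $P$ is Kielak's. Our way of moving this set off $P$ is the one used for positive cones in the introduction of~\cite{aabr}, and earlier by Hermiller and \v{S}uni\'c~\cite[Lemma 3]{hs}. What we add is the count in Step 2 below. It is related in spirit to the known fact that a group with infinitely many ends fixes none of them (compare Soardi and Woess~\cite{sw}), but does not use that fact.

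\section{The result}

Given a finite generating set of a group $F$, we write $X$ for the undirected Cayley graph, in which $x\in F$ is joined to $xt$ for each generator $t$. Left multiplication acts on $X$ by automorphisms, and so preserves the path metric $d$. The ball $B(x,n)=\{y\in F \mid d(x,y)\leqslant n\}$ is finite, and its cardinality $\beta(n)$ does not depend on $x$. A subset of $F$ is \emph{connected} if it spans a connected subgraph of $X$.

\begin{dfn}
The group $F$ has \emph{infinitely many ends} if for every $e$ there is a finite set $S\subset F$ such that $X\smallsetminus S$ has at least $e$ infinite components.
\end{dfn}

It is classical that this property does not depend on the finite generating set~\cite{hopf}.

\begin{lem}[Common denominators]
\label{lem: denominators}
Let $P$ be a subsemigroup of $F$ with $PP^{-1}=F$. For every finite $K\subseteq F$ there is $g\in F$ such that $Kg\subseteq P$.
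\end{lem}

\begin{proof}
We induct on $|K|$, starting from the empty set. If $Kg\subseteq P$ and $x\in F$, write $xg=pq^{-1}$ with $p,q\in P$. Then $(K\cup\{x\})gq\subseteq Pq\cup\{p\}\subseteq P$.
\end{proof}

\begin{thm}[Kielak]
\label{thm: main}
Suppose that $F$ is a finitely generated group with infinitely many ends. Then the only finitely generated subsemigroup $P$ of $F$ satisfying $PP^{-1}=F$ is $F$ itself.
\end{thm}

\begin{proof}
Since $F=PP^{-1}$, we may build $X$ from a finite generating set of the semigroup $P$. Then $P$ is connected. Indeed, given $x,y\in P$, write $x^{-1}y=pq^{-1}$ with $p,q\in P$. Spelling $p$ and $q$ in the generators gives paths inside $P$ from $x$ and from $y$ to the vertex $xp=yq$.

Assume for a contradiction that there exists $z\in F\smallsetminus P$.

\medskip
\noindent\textbf{Step 1:} For some finite $S\subset F$, the graph $X\smallsetminus S$ has an infinite component $A$ disjoint from $P$.
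\medskip

Take a finite set $T$ whose removal leaves at least two infinite components. Lemma~\ref{lem: denominators} gives $h\in F$ with $T^{-1}h\subseteq P$. The translate $S=zh^{-1}T$ misses $P$, because $zh^{-1}t\in P$ with $t\in T$ would give
\[ z=(zh^{-1}t)(t^{-1}h)\in P. \]
Hence the connected set $P$ lies in a single component of $X\smallsetminus S$. At least two components are infinite, so one of these is disjoint from $P$.

\medskip
\noindent\textbf{Step 2:} For every integer $n\geqslant 0$ we have $\beta(n)\leqslant(2n+1)|S|$.
\medskip

As $A$ is infinite, it has a vertex $a$ with $d(a,S)>n$, and then $B(a,n)\subseteq A$. Lemma~\ref{lem: denominators} gives $g\in F$ with $B(a,n)g\subseteq P$. Fix a geodesic $1=g_0,g_1,\dots,g_m=g$ in $X$.

For each $x\in B(a,n)$ the geodesic $xg_0,\dots,xg_m$ starts in $A$ and ends outside $A$, so
\[ xg_i=s \]
for some $s\in S$ and some index $i$. The pair $(s,i)$ determines $x=sg_i^{-1}$. Moreover $i=d(x,s)$ differs from $d(a,s)$ by at most $n$, so each $s$ occurs with at most $2n+1$ values of $i$. The inequality follows.

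\medskip
\noindent\textbf{Step 3:} The contradiction.
\medskip

Remove from $X$ a finite set, contained in $B(1,r)$ say, so as to leave at least $2|S|+1$ infinite components. Each of them is connected, is unbounded, and contains a neighbour of the removed set. It therefore has a vertex at each of the distances $r+1,r+2,\dots$ from $1$. Thus
\[ (2|S|+1)(n-r)\leqslant\beta(n)\leqslant(2n+1)|S| \]
for all $n>r$, which is false for large $n$.
\end{proof}

Steps 1 and 2 need only that $F$ has more than one end, and in that generality the estimate is sharp: equality holds for $F=\mathbb Z$, $P=\{1,2,\dots\}$ and $S=\{0\}$.

\begin{rem}
\label{rem: coarse}
A subset of $F$ is \emph{coarsely connected} if it is connected in the Cayley graph of some finite generating set of $F$. Finite generation of $P$ was used only in the first paragraph of the proof, to find such a graph. Hence Theorem~\ref{thm: main} holds for all coarsely connected subsemigroups $P$.
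\end{rem}

We finish with the application to orderings.

\begin{cor}
In a finitely generated group $F$ with infinitely many ends, the positive cone of a left-invariant ordering is neither finitely generated nor coarsely connected.
\end{cor}

\begin{proof}
A positive cone $P$ is a non-empty subsemigroup with $F=P\sqcup\{1\}\sqcup P^{-1}$. In particular it is proper. For $p\in P$ we have $p=p^2p^{-1}$, $1=pp^{-1}$ and $p^{-1}=p(p^2)^{-1}$, so $PP^{-1}=F$. Now apply Theorem~\ref{thm: main} and Remark~\ref{rem: coarse}.
\end{proof}

Kielak deduces the first assertion from his theorem in the same way. Since an ordering rules out torsion, Stallings' theorem~\cite{stallings} shows that the ordered groups in question are free products, so the corollary is also contained in the results of~\cite{rivas} and~\cite{aabr}.

\begin{thebibliography}{9}

\bibitem{aabr}
J.~Alonso, Y.~Antol\'in, J.~Brum and C.~Rivas.
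On the geometry of positive cones in finitely generated groups.
arXiv:2001.10286.

\bibitem{dnr}
B.~Deroin, A.~Navas and C.~Rivas.
\emph{Groups, orders, and dynamics}.
arXiv:1408.5805.

\bibitem{hs}
S.~Hermiller and Z.~\v{S}uni\'c.
No positive cone in a free product is regular.
arXiv:1609.06288.

\bibitem{hopf}
H.~Hopf.
Enden offener R\"aume und unendliche diskontinuierliche Gruppen.
\emph{Comment. Math. Helv.}, 16:81--100, 1944.

\bibitem{kielak}
D.~Kielak.
Groups with infinitely many ends are not fraction groups.
\emph{Groups Geom. Dyn.}, 9(1):317--323, 2015. arXiv:1303.1656.

\bibitem{ore}
O.~Ore.
Linear equations in non-commutative fields.
\emph{Ann. of Math. (2)}, 32:463--477, 1931.

\bibitem{rivas}
C.~Rivas.
Left-orderings on free products of groups.
\emph{J. Algebra}, 350:318--329, 2012.

\bibitem{sw}
P.~M. Soardi and W.~Woess.
Amenability, unimodularity, and the spectral radius of random walks on infinite graphs.
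\emph{Math. Z.}, 205:471--486, 1990.

\bibitem{stallings}
J.~R. Stallings.
On torsion-free groups with infinitely many ends.
\emph{Ann. of Math. (2)}, 88:312--334, 1968.

\end{thebibliography}

\end{document}
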